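\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathscr F}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\textup{loc}}
\newcommand{\emb}{\textup{emb}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Interaction of conical inclusions in nonlinear fluid membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least Canham--Helfrich energy of a tensionless membrane that carries rigid conical inclusions with arbitrary contact angles. The energy is not linearized, and the membrane need not be a graph or have any symmetry. We determine the exact leading term, of order $R^{-4}$, of the many-body interaction at large separation $R$. This extends the small-slope laws of Goulian--Bruinsma--Pincus and Kim--Neu--Oster to the nonlinear theory. When this term vanishes we determine the next one, of order $R^{-6}$, and show that it is positive for identical inclusions. We also prove that two identical inclusions, which always repel at long range, attract at shorter range if their contact angle is close to a right angle.
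\end{abstract}

\noindent\textbf{Keywords:} Helfrich functional, Willmore energy, membrane inclusions, curvature-mediated interactions, spinor representation.
\medskip

\noindent\textbf{AMS subject classification:} 49Q10, 49J45 (53A10, 74K15, 92C10).

\section{Introduction and main results}

Proteins that span a lipid bilayer, and coats or colloids that adhere to it, are often much stiffer than the bilayer itself. An inclusion shaped like a cone or a cap forces the membrane to leave its rim at a fixed angle. The resulting deformation has a long range, and inclusions interact through it. This mechanism is thought to contribute to the aggregation of proteins and to the formation of vesicles (see, e.g., \cite{Rey07,YHD}).

In the absence of tension and spontaneous curvature, the Canham--Helfrich energy \cite{Can,Hel} of a membrane $f:\Sigma\to\R^3$ is
\begin{equation}\label{eq:F}
\F(f)=\frac\kappa2\int_\Sigma H^2\,dS,
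\end{equation}
where $\kappa>0$ is the bending rigidity and $H$ is the trace of the second fundamental form. We omit the Gaussian curvature term, which by the Gauss--Bonnet theorem is constant on the class considered below. The interaction energy of a group of inclusions is the infimum of \eqref{eq:F} when their centers are fixed and their axes are free.

We compute this interaction at large distances for arbitrary contact angles, and we show that for strongly curved inclusions it is not a monotone function of the distance.
\bigskip

Most of what is known rests on the small-slope approximation, in which the membrane is the graph of a function $h$ and $H$ is replaced by $\Delta h$. In that model two inclusions of radius $a$ and contact angles $\alpha_1,\alpha_2$, at distance $R$, have energy
\begin{equation}\label{eq:GBP}
4\pi\kappa(\alpha_1^2+\alpha_2^2)\frac{a^4}{R^4}+o(R^{-4}),
\end{equation}
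see Goulian, Bruinsma and Pincus \cite{GBP} and Weikl, Kozlov and Helfrich \cite{WKH}. Kim, Neu and Oster \cite{KNO} found the many-body form of \eqref{eq:GBP}. They observed that it vanishes on certain clusters of five or more inclusions, which they proposed as stable aggregates. Higher multipoles are computed in \cite{YD,YHD}. A rigorous variational theory for linearized models is developed in \cite{EGHKW,KG,EH}.

The approximation fails near a strongly curved inclusion, however far away the others are. Since the energy concentrates precisely there, the linear theory does not determine even the leading term. In the nonlinear model a single inclusion is surrounded by a catenoid, see, e.g., \cite{Des,Nap}. For a symmetric pair, M\"uller, Deserno and Guven \cite{MDG} expressed the force exactly through the curvatures of the unknown equilibrium surface, and pointed out that the sign of their expression is not evident. Numerical studies are given in \cite{RD,FC}. In particular, Reynwar and Deserno \cite{RD} report a change from repulsion to attraction for strongly curved particles. To our knowledge, neither the nonlinear counterpart of \eqref{eq:GBP} nor a proof of attraction has been available.

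\subsection{Membranes with conical inclusions}
We describe the inclusions, the membranes, and the coefficients that enter the interaction law, and then state the results. We identify $\R^3$ with $\C\times\R$.

\paragraph{i) Inclusions.} There are $N\ge2$ inclusions. The $j$-th has a contact radius $a_j>0$ and a contact angle $\alpha_j$, with $0<|\alpha_j|<\pi$. It is placed in space by choosing a center $p_j\in\R^3$ and a unit axis $e_j$. Its contact circle is then
$$\Gamma_j=\{p_j+a_j\omega:\ |\omega|=1,\ \omega\perp e_j\}.$$

\paragraph{ii) Membranes.} Let $\Sigma$ be the plane with $N$ open discs removed, the discs having disjoint closures. Let $f:\Sigma\to\R^3$ be a smooth immersion with unit normal $\nu$, and let $\mathbf m$ be the unit conormal of $\partial\Sigma$ that points into $\Sigma$. We require that $f$ map the $j$-th boundary component diffeomorphically onto $\Gamma_j$, with
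\begin{equation}\label{eq:bc}
\mathbf m=\cos\alpha_j\,\omega+\sin\alpha_j\,e_j,\qquad
\nu=-\sin\alpha_j\,\omega+\cos\alpha_j\,e_j\qquad\text{at }p_j+a_j\omega .
\end{equation}
At infinity the membrane must consist of one asymptotically flat sheet. Precisely, the induced metric is complete, the second fundamental form is square integrable, and
\begin{equation}\label{eq:sheet}
\lim_{\rho\to\infty}\frac{\text{area}\,f^{-1}(\{|x|<\rho\})}{\pi\rho^2}=1 .
\end{equation}

\begin{defi}
An immersion with these properties, for some choice of the axes $e_j$, is an \emph{admissible membrane with centers} $p_1,\dots,p_N$. For $N=2$ we denote by $E(R)$ the infimum of $\F$ over admissible membranes with $|p_1-p_2|=R$, and by $E^\emb(R)\ge E(R)$ the infimum over the embedded ones.
\end{defi}

\paragraph{iii) Coefficients.} Set
$$q_j=a_j\sin\alpha_j,\qquad r_j=a_j\cos^2\frac{\alpha_j}2,\qquad \theta_j=\tan^2\frac{\alpha_j}2 .$$
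The \emph{charge} $q_j$ is the logarithmic growth rate of the catenoid around an isolated inclusion. For integers $k\ge2$ we define the \emph{polarizabilities}
\begin{equation}\label{eq:gamma}
\gamma_j^{(k)}=r_j^{2k-2}\left(\frac1{k-1}+\frac{2(k-1)}{k(k+1)}\,\theta_j+\frac{(k-1)^2}{(k+1)^3}\,\theta_j^2\right)^{-1}.
\end{equation}
For a configuration $z=(z_1,\dots,z_N)$ of distinct points of $\C$, let
$$T_j^{(k)}(z)=\sum_{i\ne j}\frac{q_i}{(z_i-z_j)^k},\qquad
W_k(z)=4\pi\kappa\sum_{j=1}^N\gamma_j^{(k)}\big|T_j^{(k)}(z)\big|^2 .$$

\paragraph{iv) Main results.} The first theorem concerns large distances.

\begin{theo}\label{th:far}
Let $z_1,\dots,z_N\in\C$ be distinct and let $R_n\to\infty$.
\begin{itemize}
\item[(i)] If $f^n$ are admissible membranes whose centers satisfy $p_j^n/R_n\to(z_j,0)$, then
$$\liminf_{n\to\infty}R_n^{2k}\,\F(f^n)\ge W_k(z)\qquad\text{for every }k\ge2 .$$
\item[(ii)] Let $k=2$, or let $k=3$ and $W_2(z)=0$. There are embedded admissible membranes $f^n$ with $p_j^n/R_n\to(z_j,0)$ and $R_n^{2k}\F(f^n)\to W_k(z)$.
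\item[(iii)] If the inclusions are identical, then $W_2(z)+W_3(z)>0$.
\item[(iv)] If $N=2$, then both $E(R)$ and $E^\emb(R)$ are equal to
$$4\pi\kappa\,\frac{\gamma_1^{(2)}q_2^2+\gamma_2^{(2)}q_1^2}{R^4}+o(R^{-4})\qquad\text{as }R\to\infty .$$
\end{itemize}
\end{theo}

For two identical inclusions, (iv) reads
$$E(R)\sim8\pi\kappa\;\frac{\sin^2\alpha\,\cos^4\frac\alpha2}{1+\frac13\tan^2\frac\alpha2+\frac1{27}\tan^4\frac\alpha2}\;\frac{a^4}{R^4}.$$
This agrees with \eqref{eq:GBP} as $\alpha\to0$. At $\alpha=\pi/2$, formula \eqref{eq:GBP} is too large by the factor $37\pi^2/27\approx13.5$.

The second theorem concerns finite distances. We display the dependence on $\alpha$.

\begin{theo}\label{th:near}
Consider two identical inclusions with radius $a$ and angle $\alpha\in(0,\pi)$.
\begin{itemize}
\item[(i)] For $R>0$ we have $E_\alpha(R)=0$ if and only if $\alpha>\pi/2$ and
$$R=R_\alpha:=2a\sin\alpha\,\log\tan\frac\alpha2 .$$
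\item[(ii)] There is $R_*\in(0,a)$ such that $E^\emb_\alpha(R_*)<E_\alpha(a)$ for all $\alpha$ sufficiently close to $\pi/2$.
\end{itemize}
\end{theo}

Thus for $\alpha$ near $\pi/2$ the energy, with or without the requirement of embeddedness, rises between $R_*$ and $a$ before it decays to zero. A close pair is held together by an energy barrier. If self-intersections are allowed, there is such a barrier for every $\alpha>\pi/2$.

\subsection{Outline of the proofs and plan of the paper}
The difficulty lies in the lower bound. A small value of $\F$ gives no pointwise control of the normal, and yet we must detect a deformation of size $R^{-k}$ on a surface whose curvature is of order one.

We continue the membrane across each contact circle by the missing part of a catenoid, which costs no energy. The resulting surface has no boundary and is conformally a punctured plane. In the spinor representation it solves a \emph{linear} Dirac equation, and $\F$ is a multiple of the squared $L^2$-norm of the potential. This gives an estimate that is uniform in the positions of the inclusions (Lemma \ref{lem:fund}). Each inclusion becomes a simple pole of the spinor. Since the added pieces are exact catenoids, the Taylor coefficients at the poles satisfy algebraic relations. These prescribe certain moments of the potential, and the Cauchy--Schwarz inequality then yields the sharp constant. For the upper bound we correct an exact minimal surface near the contact circles.

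Section \ref{sec:prel} introduces the parametrization and the known results that we use. Section \ref{sec:far} treats compactness, the lower bound and the upper bound, and ends with the proof of Theorem \ref{th:far}. Theorem \ref{th:near} is proved in Section \ref{sec:near}.

\subsection{Discussion}
\paragraph{The admissible class.} The asymptotic plane is not prescribed. The restriction to planar configurations in Theorem \ref{th:far} loses nothing: by Proposition \ref{prop:comp}, if the rescaled centers tend to distinct points that are not coplanar, then $\liminf R_n^2\F(f^n)>0$.

\paragraph{Clusters.} For five identical inclusions at the fifth roots of unity, one has $T^{(2)}_j=0$ and $|T^{(3)}_j|=|q|$. By Theorem \ref{th:far}, the optimal energy of this cluster is asymptotic to $20\pi\kappa\gamma^{(3)}q^2R^{-6}$. By part (iii), every cluster of identical inclusions on which the leading term vanishes retains a positive energy of this order.

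\paragraph{Scope.} Our statements concern the infimum of the energy. We do not claim that it is attained or that it is differentiable in $R$. Tension, handles, thermal fluctuations and direct contact forces are not included. The membranes that we construct for Theorem \ref{th:near}(i) intersect themselves, whereas those in Theorem \ref{th:far}(ii) and Theorem \ref{th:near}(ii) do not.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $B(\z,\rho)$ for discs in $\C$ and $\B_\rho(x)$ for balls in $\R^3$. Integrals over subsets of $\C$ are taken with respect to Lebesgue measure unless $dS$ is written. The letter $C$ denotes constants that depend on $N$ and, locally uniformly, on the $a_j$ and $\alpha_j$. We put
$$\beta_j=\frac{q_j}2,\qquad c=\frac14\min_jr_j,\qquad J(s_1,s_2)=(-\bar s_2,\bar s_1).$$
Note that $\beta_j/r_j=\tan(\alpha_j/2)$, and that $J:\C^2\to\C^2$ commutes with $SU(2)$. When working with sequences we drop the index $n$ and do not relabel subsequences.

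\subsection{Parametrization by spinors}
We recall the spinor representation of surfaces, see \cite{Kon,KS,Tai}. If $f$ is a conformal immersion of a plane domain, of class $W^{2,4}_\loc$, then $\partial f$ is a nonzero null vector of $\C^3$. Hence, locally and up to sign, there is a unique nowhere vanishing \emph{spinor} $s=(s_1,s_2)\in W^{1,4}_\loc$ with
\begin{equation}\label{eq:spin}
df=\big(s_1^2\,d\z-\bar s_2^2\,d\bar\z,\ \ 2\re(s_1s_2\,d\z)\big).
\end{equation}
The induced metric is $|s|^4|d\z|^2$, and $\nu=|s|^{-2}(-2s_1\bar s_2,\ |s_1|^2-|s_2|^2)$. The identity $\Delta f=H|s|^4\nu$ is equivalent to the Dirac equation
\begin{equation}\label{eq:dirac}
\db s=U\,Js,\qquad U:=\tfrac14H|s|^2 .
\end{equation}
In particular $\F(f)=8\kappa\int U^2$. Multiplying $s$ by a matrix of $SU(2)$ rotates $f$, and every rotation arises in this way. If $\chi$ is conformal, the spinor of $f\circ\chi$ is $\sqrt{\chi'}\,s\circ\chi$.

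The spinor $(1,\beta_j/w)$ gives the catenoid
$$X_j(w)=\big(w+\beta_j^2/\bar w,\ \ 2\beta_j\log|w|\big),\qquad w\in\C\setminus\{0\},$$
whose waist is the circle $|w|=|\beta_j|$. The part $\{|w|\ge r_j\}$ is bounded by a circle of radius $a_j$ and satisfies \eqref{eq:bc} with vertical axis. The functions
$$\phi_j^{(k)}(w)=\frac1{w^k}\Big(1+\frac{k-1}{k+1}\,\frac{\beta_j^2}{|w|^2}\Big),\qquad k\ge2,$$
will appear in both bounds. Integration in polar coordinates gives
\begin{equation}\label{eq:phinorm}
\int_{|w|>r_j}\big(\re(e^{i\vartheta}\phi_j^{(k)})\big)^2=\frac12\int_{|w|>r_j}|\phi_j^{(k)}|^2=\frac{\pi}{2\gamma_j^{(k)}}\qquad\text{for all }\vartheta\in\R .
\end{equation}

\subsection{Tools from complex analysis}
The first statement follows from the Hardy--Littlewood--Sobolev inequality and Liouville's theorem, see \cite[Chapter 4]{AIM}. For the second see \cite[Chapter 2]{Dur}.

\begin{theo}[Cauchy transform]\label{th:cauchy}
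If $\tau\in L^4(\C)$ and $\db\tau\in L^{4/3}(\C)$, then
$$\tau(\xi)=\frac1\pi\int_\C\frac{\db\tau(\z)}{\xi-\z}\qquad\text{and}\qquad\|\tau\|_{L^4}\le C\|\db\tau\|_{L^{4/3}} .$$
\end{theo}

\begin{theo}[Koebe]\label{th:koebe}
The univalent maps $\psi:B(0,r)\to\C$ with $\psi(0)=0$ and $\psi'(0)=1$ form a compact family under locally uniform convergence. Their images contain $B(0,r/4)$, and $|\psi(w)|\le4|w|$ for $|w|\le r/2$.
\end{theo}

\subsection{Completion of a membrane}
We use two results on complete surfaces.

\begin{theo}[Ends \cite{Hub}, {\cite[Theorem 4.2.1]{MS}}]\label{th:ends}
A complete annular end with square integrable second fundamental form is conformal to a punctured neighborhood of $\infty$. In a conformal coordinate $\z$ there are an integer $m\ge1$ and a number $\lambda>0$ such that the conformal factor is asymptotic to $\lambda|\z|^{m-1}$ and $|f(\z)|$ is asymptotic to $\lambda|\z|^m/m$.
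\end{theo}

The area of such an end in $\B_\rho(0)$ is asymptotic to $m\pi\rho^2$, so \eqref{eq:sheet} means that $m=1$.

\begin{theo}[Monotonicity \cite{Sim}, {\cite[Appendix]{KuS}}]\label{th:mono}
Let $f$ be a proper $C^{1,1}$ immersion of a surface without boundary. For $x\in\R^3$, $0<\rho\le\rho'$ and $\delta>0$,
$$\frac{\textup{area}\,f^{-1}(\B_\rho(x))}{\rho^2}\le(1+\delta)\frac{\textup{area}\,f^{-1}(\B_{\rho'}(x))}{\rho'^2}+C_\delta\int H^2\,dS .$$
\end{theo}

Let $f$ be admissible. Choose rigid motions $M_j$ that take the circle $X_j(\{|w|=r_j\})$ to $\Gamma_j$ and the vertical direction to $e_j$. Glue to $f$ the pieces $M_j\circ X_j$, $0<|w|<r_j$. By \eqref{eq:bc} we obtain an oriented $C^{1,1}$ immersion without boundary, with $N+1$ ends and with the same energy. We call it the \emph{completion} of $f$, and denote it again by $f$. Letting $\rho'\to\infty$ in Theorem \ref{th:mono}, we find that the completions of a sequence with $\F(f)\to0$ satisfy
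\begin{equation}\label{eq:area}
\limsup_{n\to\infty}\frac{\text{area}\,f^{-1}(\B_\rho(x))}{\pi\rho^2}\le N+1,
\end{equation}
where $x$ and $\rho$ may depend on $n$.

The metric of the completion is locally Lipschitz, so it has isothermal coordinates that are $C^1$ diffeomorphisms of class $W^{2,4}$. By Theorem \ref{th:ends} and uniformization, we may regard $f$ as a conformal immersion of $\C\setminus\{\z_1,\dots,\z_N\}$, with the original end at $\infty$. There are univalent maps $\psi_j:B(0,r_j)\to\C$, with $\psi_j(0)=\z_j$ and with disjoint images $D_j$, such that $f\circ\psi_j=M_j\circ X_j$. The potential $U$ vanishes outside
$$\Omega:=\C\setminus\textstyle\bigcup_jD_j .$$

Put $\ell_j=|\psi_j'(0)|$. Theorem \ref{th:koebe} gives
\begin{equation}\label{eq:sep}
B(\z_j,c\ell_j)\subset D_j,\qquad|\z_i-\z_j|\ge c(\ell_i+\ell_j)\quad(i\ne j).
\end{equation}
Let $B_j=B(\z_j,c\ell_j/4)$ and $A_j=B(\z_j,c\ell_j/2)\setminus\overline{B_j}$. By the same theorem $B_j$ contains $\psi_j(B(0,c/16))$. Therefore
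\begin{equation}\label{eq:AB}
|f-p_j|\le C\ \text{ on }A_j,\qquad
\text{area}\big(B_j\cap f^{-1}(\B_\rho(p_j))\big)\ge(1-o(1))\pi\rho^2\ \text{ as }\rho\to\infty,
\end{equation}
uniformly in $f$.

\begin{lemma}\label{lem:poles}
The completion has a single-valued spinor $s$, which is bounded near $\infty$. At each puncture
\begin{equation}\label{eq:pole}
s=\frac{v_j}{\z-\z_j}+\sigma_j+O(|\z-\z_j|),\qquad
|\sigma_j|=\ell_j^{-1/2},\qquad v_j=\beta_j\frac{J\sigma_j}{|\sigma_j|^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_j=\psi_j^{-1}$. On $D_j\setminus\{\z_j\}$ the spinor is
\begin{equation}\label{eq:local}
s=Q_j\sqrt{\chi_j'}\,\big(1,\ \beta_j/\chi_j\big),\qquad Q_j\in SU(2).
\end{equation}
It is single-valued around every puncture, hence globally. It is bounded near $\infty$ by Theorem \ref{th:ends}. If $\lambda=\sqrt{\chi_j'(\z_j)}$, then $\sqrt{\chi_j'}/\chi_j=\lambda^{-1}(\z-\z_j)^{-1}+O(|\z-\z_j|)$. So $\sigma_j=Q_j(\lambda,0)$ and $v_j=Q_j(0,\beta_j/\lambda)$, which gives \eqref{eq:pole}.
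\end{proof}

By an affine change of $\z$ and a rigid motion of $\R^3$ we can arrange, for one chosen index $j$, that
$$\z_j=0,\qquad\psi_j'(0)=1,\qquad p_j=0,\qquad Q_j=\text{Id}.$$
We then say that $f$ is \emph{normalized at} $j$. In this case $\sigma_j=(1,0)$ and $v_j=(0,\beta_j)$. The quantities
$$\e:=\|U\|_{L^2}=\sqrt{\F(f)/8\kappa},\qquad\delta_{im}:=\frac{\sqrt{\ell_i\ell_m}}{|\z_i-\z_m|}\quad(i\ne m)$$
do not depend on the normalization.

\section{The interaction at large distance}\label{sec:far}

All our lower bounds come from the following estimate. It says that the spinor of a membrane of small energy is close to a rational function, wherever the inclusions are.

\begin{lemma}[Fundamental estimate]\label{lem:fund}
There is $\e_0>0$ with the following property. If $\e\le\e_0$ and $f$ is normalized at $j$, then
\begin{equation}\label{eq:dec}
s=s^0+\z\,(b+\tau),\qquad s^0=\Big(1,\frac{\beta_j}\z\Big),\qquad b=\sum_{i\ne j}\frac{v_i}{\z_i(\z-\z_i)},
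\end{equation}
where $\tau$ is holomorphic in every $D_i$ and
\begin{equation}\label{eq:fund}
\db\tau=\frac{UJs}{\z}\in L^{4/3}(\C),\qquad\|\tau\|_{L^4(\C)}\le C\e,\qquad\|b\|_{L^4(\Omega)}\le C\sum_{i\ne j}|\z_i|^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The function
\begin{equation}\label{eq:t}
t=s-\sum_{i=1}^N\frac{v_i}{\z-\z_i}
\end{equation}
is bounded and continuous on $\C$, holomorphic in every $D_i$, and satisfies $\db t=UJs$. Hence $\tau:=(t-t(0))/\z$ belongs to $L^4(\C)$, and $\db\tau=UJs/\z$. Since $\sigma_j=(1,0)$, we have $t(0)=(1,0)+\sum_{i\ne j}v_i/\z_i$. This gives \eqref{eq:dec}.

By \eqref{eq:pole} we have $|v_i|=|\beta_i|\ell_i^{1/2}$, so \eqref{eq:sep} yields the scale-invariant bound
\begin{equation}\label{eq:L4}
\Big\|\frac{v_i}{\z-\z_i}\Big\|_{L^4(\C\setminus B_i)}\le C .
\end{equation}
The estimate for $b$ follows. Since $|\z|\ge c$ on $\Omega$ and $|\z_i|\ge c$ for $i\ne j$, we get $\|s/\z\|_{L^4(\Omega)}\le C+\|\tau\|_{L^4}$. H\"older's inequality and Theorem \ref{th:cauchy} now give
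$$\|\tau\|_{L^4}\le C\|U\|_{L^2}\|s/\z\|_{L^4(\Omega)}\le C\e\big(1+\|\tau\|_{L^4}\big).$$
For small $\e$ the last term can be absorbed on the left.
\end{proof}

\subsection{Compactness}
We now compare distances in the parameter plane with distances in space.

\begin{lemma}\label{lem:sep}
Consider a sequence of admissible membranes with $\e\to0$, normalized at $j$.
\begin{itemize}
\item[(i)] If $|p_i-p_j|\to\infty$, then $\delta_{ij}\to0$.
\item[(ii)] Suppose that $\delta_{im}\to0$ for all $i\ne m$. Then $|\z_i|\to\infty$ for $i\ne j$. If moreover $\e|\z_i|\to0$, then $\sigma_i\to(1,0)$, $\ell_i\to1$ and $v_i\to(0,\beta_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $\delta_{ij}$ is bounded below along a subsequence. By \eqref{eq:sep}, $\ell_i$ and $|\z_i|$ are then bounded above and away from zero. We may assume that $\ell_i$ converges and that all $\z_m$ converge in $\C\cup\{\infty\}$. Let $Z$ be the set of their finite limits. Since $|v_m/\z_m|\le C$, Lemma \ref{lem:fund} bounds $s$ in $L^4_\loc(\C\setminus Z)$, and hence $\nabla f$ in $L^2_\loc(\C\setminus Z)$.

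Choose a smooth connected domain, compactly contained in $\C\setminus Z$, that contains two fixed discs which eventually lie in $A_j$ and $A_i$, respectively. By the Poincar\'e inequality, the means of $f$ over the two discs differ by a bounded amount. By \eqref{eq:AB}, $|p_i-p_j|$ is bounded, a contradiction.

(ii) By \eqref{eq:t},
$$|\sigma_i-t(\z_i)|\le\sum_{m\ne i}\frac{|v_m|}{|\z_i-\z_m|}=\sum_{m\ne i}|\beta_m|\,\delta_{im}|\sigma_i|=o(|\sigma_i|).$$
In particular $t(0)\to(1,0)$. The mean value property on $B(\z_i,c\ell_i)$ gives $|\tau(\z_i)|\le C\ell_i^{-1/2}\|\tau\|_{L^4}\le C\e|\sigma_i|$. Since $t(\z_i)=t(0)+\z_i\tau(\z_i)$, we obtain
$$|\sigma_i-(1,0)|\le o(1)+\big(o(1)+C\e|\z_i|\big)|\sigma_i| .$$
With \eqref{eq:pole}, this proves the second assertion. If some $\z_i$ with $i\ne j$ were bounded along a subsequence, we would get $\ell_i\to1$, contrary to $\delta_{ij}\to0$.
\end{proof}

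\begin{prop}[Compactness]\label{prop:comp}
Consider admissible membranes and numbers $R\to\infty$ such that $\e R\to0$ and $p_i/R\to x_i$, where $x_1,\dots,x_N\in\R^3$ are distinct. Normalize at $j$. Then, along a subsequence,
$$\ell_i\to1,\qquad v_i\to(0,\beta_i),\qquad\z_i/R\to z_i'\in\C\qquad\text{for all }i,$$
and $|z_i'-z_m'|=|x_i-x_m|$ for all $i,m$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:sep}(i), all $\delta_{im}$ tend to zero. We may assume that, in each of the $N$ normalizations, all $\z_i/R$ converge in $\C\cup\{\infty\}$. Let $I_j$ be the set of indices for which the limit is finite in the normalization at $j$. For $i\in I_j$, Lemma \ref{lem:sep}(ii) gives $\ell_i\to1$ and $v_i\to(0,\beta_i)$.
\smallskip

\emph{Step 1: on the scale $R$ the surface is a plane.} Fix a large $K$ and let
$$G_j=B(0,KR)\setminus\textstyle\bigcup_{i\in I_j}B_i .$$
Put $\sigma=(1,0)+\sum_{i\in I_j\setminus\{j\}}v_i/\z_i$, so that $\sigma\to(1,0)$. By \eqref{eq:dec},
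$$s-\sigma=\sum_{i\in I_j}\frac{v_i}{\z-\z_i}+\sum_{i\notin I_j}\frac{v_i\,\z}{\z_i(\z-\z_i)}+\z\tau .$$
The first sum is bounded in $L^4(G_j)$ by \eqref{eq:L4}. The second is $O(R^{-1/2})$ on $G_j$, because there $|v_i|\le C|\z_i|^{1/2}$ and $|\z_i|\ge2KR$. The last term has $L^4(G_j)$-norm at most $CKR\e$. Thus
\begin{equation}\label{eq:ssigma}
\|s-\sigma\|_{L^4(G_j)}\le C_K .
\end{equation}

Let $\iota$ be the linear conformal map with constant spinor $\sigma$, and let $h=f-\iota$. By \eqref{eq:spin}, \eqref{eq:ssigma} and H\"older's inequality, $\|\nabla h\|_{L^2(G_j)}\le C_KR^{1/2}$. Extend $h$ from each annulus $A_i$, $i\in I_j$, into $B_i$, increasing this norm by at most a constant factor. If $\bar h$ is the mean of $h$ on $B(0,KR)$, the Sobolev--Poincar\'e inequality gives
$$\|h-\bar h\|_{L^8(B(0,KR))}\le C(KR)^{1/4}\|\nabla h\|_{L^2}\le C_KR^{3/4}.$$
The measures of these annuli are bounded below. Averaging over them and using \eqref{eq:AB}, first for $i=j$, we find
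\begin{equation}\label{eq:pos}
|\bar h|\le C_KR^{3/4},\qquad|p_i-\iota(\z_i)|\le C_KR^{3/4}\quad(i\in I_j).
\end{equation}
Moreover, the measure of $\{|h|>R\}$ tends to zero. Together with \eqref{eq:ssigma}, this gives
\begin{equation}\label{eq:plane}
\text{area}\big(G_j\cap f^{-1}(\B_{(K+2)R}(p_j))\big)\ge(1-o(1))\pi K^2R^2 .
\end{equation}

\emph{Step 2: there is only one such plane.} Suppose that $i\notin I_j$. Then $j\notin I_i$, for otherwise $\ell_j/\ell_i\to1$ and $|\z_i-\z_j|=O(R\ell_j)$. Hence $|\z_i-\z_j|/R(\ell_i+\ell_j)\to\infty$, and the sets $G_i$ and $G_j$, seen in a common coordinate, are eventually disjoint.

They are also disjoint from all the discs $B_m$. Indeed, if $m\notin I_j$, the radius of $B_m$ is at most $|\z_m|/4$ by \eqref{eq:sep}, while $|\z_m|\ge2KR$. The same argument applies to $G_i$.

Let $L=3+\max|x_m-x_{m'}|$. We add up the areas in \eqref{eq:plane}, for $i$ and $j$, and the $N$ areas in \eqref{eq:AB} with $\rho=KR$. They all lie in $\B_{(K+L)R}(p_j)$, so \eqref{eq:area} gives
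$$(N+2)K^2\le(N+1)(K+L)^2 .$$
This is false for large $K$. Hence $I_j$ contains all indices. Since $\iota$ tends to the map $\z\mapsto(\z,0)$, the assertion on distances follows from \eqref{eq:pos}.
\end{proof}

\subsection{Lower bound}

\begin{prop}[Lower bound]\label{prop:low}
Let $k\ge2$. If $R\to\infty$ and $p_i/R\to(z_i,0)$, with distinct $z_i$, then $\liminf R^{2k}\F(f)\ge W_k(z)$.
\end{prop}
\begin{proof}
Passing to a subsequence, we may assume that $R^{2k}\F(f)$ tends to the lower limit and that this limit is finite. Then $\e=O(R^{-k})$, and Proposition \ref{prop:comp} applies in each normalization. Normalize at $j$. The configuration $z'$ differs from $z$ by an isometry of the plane, so
$$|T_j^{(k)}(z')|=|T_j^{(k)}(z)| .$$

\emph{Step 1: the Taylor coefficients at the pole.} Near $0$ write
$$s=s^0+\sum_{m\ge1}(\lambda_m,\mu_m)\,\z^m .$$
Expand $b$ and the Cauchy integral for $\tau$ in \eqref{eq:dec}. Since $U=0$ on $B(0,c)$, we get
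$$(\lambda_m,\mu_m)=-\sum_{i\ne j}\frac{v_i}{\z_i^{m+1}}-\frac1\pi\int_\Omega\frac{UJs}{\z^{m+1}} .$$
If we replace $Js$ by $Js^0=(-\beta_j/\bar\z,1)$, the integral changes by at most
$$\|U\|_{L^2}\|b+\tau\|_{L^4(\Omega)}\|\z^{-m}\|_{L^4(\Omega)}=o(R^{-k}),$$
by \eqref{eq:fund}. Consequently $\lambda_m=O(R^{-m-1})$ for $1\le m\le k-1$, and
\begin{align}
\lambda_k&=\frac{\beta_j}\pi\int_\Omega\frac{U}{\z^k|\z|^2}+o(R^{-k}),\label{eq:lam}\\
\mu_{k-1}&=-\frac{T_j^{(k)}(z')}{2R^k}-\frac1\pi\int_\Omega\frac U{\z^k}+o(R^{-k}).\label{eq:mu}
\end{align}

\emph{Step 2: the catenoid relation.} By \eqref{eq:local}, near $0$ we have $\chi_j'=s_1^2$ and $s_2=\beta_js_1/\chi_j$. The coefficient of $\z^k$ in $\chi_j/\z$ is $2\lambda_k/(k+1)$ plus products of lower coefficients. Comparing coefficients of $\z^{k-1}$ in $s_2$, we find
$$\mu_{k-1}=\beta_j\Big(1-\frac2{k+1}\Big)\lambda_k+P .$$
Here $P$ is a fixed linear combination of products $\lambda_{m_1}\cdots\lambda_{m_d}$ with $d\ge2$ and $m_1+\dots+m_d=k$. By Step 1, $P=O(R^{-k-2})$. Inserting \eqref{eq:lam} and \eqref{eq:mu}, we arrive at the moment identity
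\begin{equation}\label{eq:moment}
\lim_{n\to\infty}R^k\int_\Omega U\phi_j^{(k)}=-\frac\pi2\,T_j^{(k)}(z').
\end{equation}

\emph{Step 3: conclusion.} Along a subsequence, $R^kU$ converges weakly in $L^2(\C)$ to a real function $V_j$. By \eqref{eq:dec} and \eqref{eq:fund}, $\chi_j'=s_1^2\to1$ uniformly near $0$. By Theorem \ref{th:koebe}, $\psi_j$ therefore tends to the identity, locally uniformly in $B(0,r_j)$. Every compact subset of $B(0,r_j)$ then lies eventually in $D_j$, so $V_j=0$ on $B(0,r_j)$.

Since $\phi_j^{(k)}$ is square integrable on $\{|\z|>c\}$, we may pass to the weak limit in \eqref{eq:moment}. The Cauchy--Schwarz inequality and \eqref{eq:phinorm} give
$$\frac{\pi^2}4|T_j^{(k)}(z)|^2=\Big|\int_{|\z|>r_j}V_j\phi_j^{(k)}\Big|^2\le\frac\pi{2\gamma_j^{(k)}}\int V_j^2 .$$
For fixed $\rho$ the discs $B(\z_j,\rho\ell_j)$, $j=1,\dots,N$, are eventually disjoint. Using weak lower semicontinuity on each of them and then letting $\rho\to\infty$, we conclude that
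$$\lim R^{2k}\F(f)\ge8\kappa\sum_j\int V_j^2\ge4\pi\kappa\sum_j\gamma_j^{(k)}|T_j^{(k)}(z)|^2=W_k(z).\qedhere$$
\end{proof}

\subsection{Upper bound}

\begin{prop}[Upper bound]\label{prop:up}
Let $k=2$, or let $k=3$ and $W_2(z)=0$. For every $\delta>0$ there are embedded admissible membranes $f_R$, defined for all large $R$, whose centers depend continuously on $R$, such that
$$p_j/R\to(z_j,0),\qquad\limsup_{R\to\infty}R^{2k}\F(f_R)\le W_k(z)+\delta .$$
\end{prop}
\begin{proof}
\emph{Step 1: a minimal surface.} We use a rational spinor with simple poles, as is customary for minimal surfaces with catenoidal ends (cf.\ \cite{KUY}). Put $\z_j=Rz_j$. For large $R$, the contraction principle gives a solution near $(1,0)$ of the system
$$\sigma_j=(1,0)+\sum_{i\ne j}\frac{v_i}{\z_j-\z_i},\qquad v_j=\beta_j\frac{J\sigma_j}{|\sigma_j|^2},$$
depending continuously on $R$. Substituting $\sigma_j=(1,0)+O(R^{-1})$ back into the system, we obtain
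$$\sigma_j=\big(1+O(R^{-2}),\,O(R^{-1})\big),\qquad v_j=\big(O(R^{-1}),\,\beta_j+O(R^{-2})\big).$$
Let $s=(1,0)+\sum_jv_j/(\z-\z_j)$.

Fix $j$, and put $\lambda=|\sigma_j|=1+O(R^{-2})$ and $\xi=\z-\z_j$. Let $Q\in SU(2)$ take $\sigma_j$ to $(\lambda,0)$. Its diagonal entries are $1+O(R^{-2})$ and its other entries are $O(R^{-1})$. Hence $Qv_i=(O(R^{-1}),\beta_i+O(R^{-2}))$, and
$$(\tilde s_1,\tilde s_2):=Qs=\Big(\lambda,\frac{\beta_j}{\lambda\xi}\Big)-\sum_{m\ge1}\sum_{i\ne j}\frac{Qv_i}{(\z_i-\z_j)^{m+1}}\,\xi^m .$$
At $\xi=0$ the functions $\tilde s_1^2$ and $\tilde s_2^2$ have no residue, and $\tilde s_1\tilde s_2$ has the real residue $\beta_j$. So the form \eqref{eq:spin} has no periods. It defines a conformal harmonic map $Y$ on $\C\setminus\{\z_1,\dots,\z_N\}$.
\smallskip

\emph{Step 2: comparison with the catenoid.} For bounded $\xi$ we have
$$\tilde s_1=\lambda+\lambda_1\xi+O(R^{-4}),\qquad
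\tilde s_2=\frac{\beta_j}{\lambda\xi}-\frac{T_j^{(2)}\xi}{2R^2}-\frac{T_j^{(3)}\xi^2}{2R^3}+O(R^{-4}),$$
with $\lambda_1=O(R^{-3})$. Introduce the coordinate
$$w=\int_0^\xi\tilde s_1^2=\lambda\xi\tilde s_1+O(R^{-4})=\xi+O(R^{-2}).$$
In this coordinate the spinor is $(1,\tilde s_2/\tilde s_1)$. In both cases of the proposition,
$$\frac{\tilde s_2}{\tilde s_1}=\frac{\beta_j}w+\frac{g\,w^{k-1}}{R^k}+o(R^{-k}),\qquad g:=-\tfrac12T_j^{(k)}(z),$$
locally uniformly in $\C\setminus\{0\}$. Rotate $Y$ according to $Q$, and translate it so that it agrees with $X_j$ at $w=r_j$. By \eqref{eq:spin}, and after a further translation by $R^{-k}Z(r_j)$,
$$Y=X_j+R^{-k}\big(Z+o(1)\big)\quad\text{in }C^\infty_\loc(\C\setminus\{0\}),\qquad
Z=\Big(-\frac{2\beta_j}{k-1}\overline{gw^{k-1}},\ \frac2k\re(gw^k)\Big).$$
Let $\nu_j$ be the normal of $X_j$. The normal component of $Z$ is
\begin{equation}\label{eq:u0}
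u_0=Z\cdot\nu_j=\frac2k\re(gw^k)\,\frac{|w|^2+\frac{k+1}{k-1}\beta_j^2}{|w|^2+\beta_j^2}.
\end{equation}

\emph{Step 3: restoring the boundary condition.} Let $\mathcal C=\{|w|>r_j\}$, with the metric of $X_j$. Let $\eta$ be a smooth radial function that vanishes near $|w|=r_j$ and equals $1$ for large $|w|$. Given $u\in C_c^\infty(\mathcal C)$, we delete $\{|w|<r_j\}$ and replace $Y$ by
$$X_j+\eta\,(Y-X_j)+R^{-k}u\,\nu_j .$$
This changes $Y$ only for bounded $w$, and \eqref{eq:bc} now holds. The mean curvature of the modified piece is $R^{-k}(\mathcal L(\eta u_0+u)+o(1))$, where $\mathcal L$ is the Jacobi operator of the catenoid. With $w=|\beta_j|e^{y+i\vartheta}$,
$$\mathcal L=\frac1{q_j^2\cosh^2y}\Big(\partial_y^2+\partial_\vartheta^2+\frac2{\cosh^2y}\Big).$$
The solutions of $\mathcal L\varphi=0$ with angular frequency $k$ have radial parts spanned by $e^{\pm ky}(k\mp\tanh y)$. In particular $\mathcal Lu_0=0$. Those that belong to $L^2(\mathcal C,dS)$ are spanned by the real and imaginary parts of
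$$\Phi=\frac{\phi_j^{(k)}}{1+\beta_j^2/|w|^2}.$$
These two parts are orthogonal. Since $dS$ has density $(1+\beta_j^2/|w|^2)^2$, each has squared norm $\pi/2\gamma_j^{(k)}$ by \eqref{eq:phinorm}.

The orthogonal complement of $\mathcal L(C_c^\infty(\mathcal C))$ in $L^2(\mathcal C,dS)$ consists of the square integrable solutions of $\mathcal L\varphi=0$. The function $\mathcal L(\eta u_0)$ has compact support and frequency $k$, so its projection onto this complement lies in the span of the two parts of $\Phi$. By Green's formula and \eqref{eq:u0},
$$\int_{\mathcal C}\Phi\,\mathcal L(\eta u_0)\,dS=\lim_{y\to\infty}\int_0^{2\pi}(\Phi\,\partial_yu_0-u_0\,\partial_y\Phi)\,d\vartheta=4\pi g .$$
It follows that
$$\inf_{u\in C_c^\infty(\mathcal C)}\frac\kappa2\int_{\mathcal C}\big(\mathcal L(\eta u_0+u)\big)^2dS=\frac\kappa2\,|4\pi g|^2\,\frac{2\gamma_j^{(k)}}\pi=4\pi\kappa\gamma_j^{(k)}|T_j^{(k)}(z)|^2 .$$
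For each $j$ fix a function $u$ that comes within $\delta/N$ of this infimum. Let $f_R$ be the result of the $N$ modifications of $Y$. It satisfies the required energy bound.
\smallskip

\emph{Step 4: $f_R$ is admissible and embedded.} Fix $\rho$ large, so that the modifications take place in the discs $B(\z_j,\rho)$. Outside these discs, $dY$ differs from the differential of $\z\mapsto(\z,0)$ by at most $C\sum_j|\z-\z_j|^{-1}\le C/\rho$. Any two points of this outer region can be joined within it by a path of length at most $\pi/2$ times their distance. For large $\rho$ it follows that $Y$ is an immersion there, with
$$|Y(\z)-Y(\z')|\ge\tfrac34|\z-\z'| .$$
On its part in $B(\z_j,10\rho)$, the map $f_R$ converges smoothly, up to rigid motions, to a compact piece of $X_j$. So it is an embedding there. The image of its part in $B(\z_j,\rho)$ has diameter at most $3\rho$. These facts show that $f_R$ is an embedding.

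At infinity $s$ is holomorphic and tends to $(1,0)$. Hence the end is complete, has finite total curvature, and satisfies \eqref{eq:sheet}. Finally, translate $f_R$ so that $p_1=(\z_1,0)$. Integrating the bound on $dY$ gives $p_j=(\z_j,0)+O(\log R)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:far}}
Part (i) is Proposition \ref{prop:low}. Part (ii) follows from Proposition \ref{prop:up} by a diagonal argument.

For (iii), suppose that all charges are equal and that $T_j^{(2)}(z)=T_j^{(3)}(z)=0$ for every $j$. Then $u(\z)=\sum_i(\z-z_i)^{-2}$ satisfies
$$u=(\z-z_j)^{-2}+O(|\z-z_j|^2)\qquad\text{at each }z_j .$$
So the rational function $u''-6u^2$ has no poles. It tends to zero at infinity, and therefore vanishes identically. On the other hand it equals $6N(1-N)\z^{-4}+O(|\z|^{-5})$ at infinity, which contradicts $N\ge2$.

For (iv) take $z=(0,1)$. After a rigid motion, part (i) gives $\liminf R^4E(R)\ge W_2(z)$. In Proposition \ref{prop:up} the distance $|p_1-p_2|$ is continuous in $R$ and asymptotic to $R$, so it takes every large value. Hence $\limsup R^4E^\emb(R)\le W_2(z)$. Since $E\le E^\emb$, this completes the proof. \qed

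\section{Bound pairs}\label{sec:near}

In this section $N=2$ and the inclusions are identical, so we drop the index from $\alpha$, $\beta$, $r$ and $X$. The angle may depend on $n$ and converge in $(0,\pi)$. The proofs of Lemmas \ref{lem:fund} and \ref{lem:sep} are unaffected, since their constants are locally uniform in $\alpha$.

\subsection{Compactness}

\begin{prop}\label{prop:zero}
Consider admissible membranes with $\F(f)\to0$, whose contact angles tend to $\alpha\in(0,\pi)$ and for which $|p_1-p_2|\to R\in(0,\infty)$. Then $\alpha>\pi/2$ and $R=R_\alpha$.
\end{prop}
\begin{proof}
Suppose first that $\delta_{12}\to0$ along a subsequence. By Lemma \ref{lem:sep}(ii), $|\z_1-\z_2|/\ell_j\to\infty$ for $j=1,2$. In either normalization, Lemma \ref{lem:fund} gives $s\to(1,\beta/\z)$ in $L^4_\loc(\C\setminus\{0\})$. By \eqref{eq:AB}, a subsequence of $f$ converges in $H^1_\loc$ to a full catenoid, and the area elements converge in $L^1_\loc$. The two catenoids arise from disjoint parts of the surface. They have four ends in total, which contradicts \eqref{eq:area} for a large fixed $\rho$.

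Hence $\delta_{12}$ is bounded below. Normalize at $1$. By \eqref{eq:sep} and Theorem \ref{th:koebe}, we may assume that $\z_2$, $v_2$, $M_1$ and $M_2$ converge, and that $\psi_1,\psi_2$ converge to univalent maps. We use the same letters for the limits. By Hurwitz's theorem the limit maps have disjoint images. By Lemma \ref{lem:fund}, $s$ converges in $L^4_\loc(\C\setminus\{0,\z_2\})$ to a rational spinor $s^\infty$. So $f$ converges in $H^1_\loc$ to a harmonic map $f^\infty$, with $f^\infty\circ\psi_j=M_j\circ X$.

By \eqref{eq:local}, $\psi_1^{-1}$ agrees near $0$ with the rational function $\chi=\beta s_1^\infty/s_2^\infty$. By analyticity, $f^\infty=M_1\circ X\circ\chi$ throughout. Inequality \eqref{eq:area} passes to $f^\infty$ and gives $2\deg\chi\le3$. Thus $\chi$ is a M\"obius map, and $f^\infty$ is injective. Its image lies in the catenoid $\mathcal K$ parametrized by $M_1\circ X$.

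The pieces $M_j\circ X(\{0<|w|<r\})$, $j=1,2$, are therefore disjoint subsets of $\mathcal K$. By analyticity, $M_2M_1^{-1}$ is a symmetry of $\mathcal K$. So the second piece is the mirror image of the first in the plane of the waist. If heights are measured from that plane, the first piece is the part of $\mathcal K$ below the height
$$2\beta\log(r/\beta)=-a\sin\alpha\,\log\tan(\alpha/2)=-R_\alpha/2 .$$
Disjointness forces $R_\alpha\ge0$, and the two centers are then at distance $R=R_\alpha$. Since $R>0$, we have $\alpha>\pi/2$.
\end{proof}

\subsection{Construction of buds}
The competitors consist of a small vesicle that contains both inclusions and is joined to a flat sheet by a narrow neck. Inserting catenoidal necks at small cost is a standard device for the Willmore energy, cf.\ \cite{Kus}.

\begin{lemma}\label{lem:bud}
Let $S$ be a compact immersed annulus that satisfies \eqref{eq:bc} along $\Gamma_1$ and $\Gamma_2$. For every $\delta>0$ there is an admissible membrane that agrees with $S$ near the boundary and has energy at most $\F(S)+\delta$. If $S$ is a piece of a round cylinder, the membrane can be chosen embedded.
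\end{lemma}
\begin{proof}
Let $\eta:[0,\infty)\to[0,1]$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Near an interior point, write $S$ as the graph of a function $h(x)=O(|x|^2)$ over its tangent plane. Replace $h$ by $\eta(|x|/\rho)h$. The second derivatives stay bounded, so the energy changes by $O(\rho^2)$. Fix $\rho$ small. The surface now contains a flat disc of radius $\rho$.

For $0<\lambda<\rho/4$ put $y_\lambda=\lambda\arcosh(\rho/\lambda)$. Replace the flat disc by the union of the graphs of
\begin{align*}
&\big(1-\eta(4|x|/\rho)\big)\big(y_\lambda-\lambda\arcosh(|x|/\lambda)\big)&&\text{over }\lambda\le|x|\le\rho,\\
&y_\lambda+\lambda\arcosh(|x|/\lambda)&&\text{over }|x|\ge\lambda .
\end{align*}
They join smoothly along the waist of a catenoid, and the resulting membrane is admissible. The new part is minimal except on the first graph over $\rho/4\le|x|\le\rho/2$. There the function tends to zero in $C^2$ as $\lambda\to0$, which proves the energy bound.

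If $S$ is cylindrical, choose the vertical direction so that $S$ lies below the tangent plane. The flattened surface is embedded and still lies below it. The new part lies strictly above the plane, apart from a subset of the flat disc. So the result is embedded.
\end{proof}

\subsection{Proof of Theorem \ref{th:near}}
(i) If $E_\alpha(R)=0$, Proposition \ref{prop:zero} gives $\alpha>\pi/2$ and $R=R_\alpha$. Conversely, let $\alpha>\pi/2$. The part of the catenoid $X$ within height $R_\alpha/2$ of its waist satisfies \eqref{eq:bc} along both boundary circles and has zero energy. Lemma \ref{lem:bud} gives $E_\alpha(R_\alpha)=0$.

(ii) By Proposition \ref{prop:zero},
$$m:=\liminf_{\alpha\to\pi/2}E_\alpha(a)>0,\qquad E_{\pi/2}(a)>0 .$$
Choose $R_*\in(0,a)$ and $m'$ with $\pi\kappa R_*/a<m'<\min\{m,E_{\pi/2}(a)\}$. A cylinder of radius $a$ and length $R_*$, with its inner normal, satisfies \eqref{eq:bc} for $\alpha=\pi/2$. Its energy is $\pi\kappa R_*/a$. Lemma \ref{lem:bud} turns it into an embedded admissible membrane of energy less than $m'$.

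Near each contact circle, let $y\ge0$ be the axial distance from the circle. Replace the radius $a$ of the cylinder by $a+y\,\eta_0(y)\cot\alpha$, where $\eta_0$ is a fixed cutoff with small support and $\eta_0(0)=1$. The membrane now has contact angle $\alpha$ and the same centers. As $\alpha\to\pi/2$ the perturbation tends to zero in $C^2$. For $\alpha$ close to $\pi/2$ the membrane therefore remains embedded, and
$$E_\alpha^\emb(R_*)<m'<E_\alpha(a).\eqno\qed$$

\end{document}
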